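\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathcal F}
\newcommand{\ee}{\mathcal E}
\newcommand{\rr}{\mathcal R}
\newcommand{\uu}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\V}{\mathbb V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ld}{ld}

\begin{document}

\title[Chow varieties for all Kolchin polynomials]{Partial Differential Chow Forms and Chow Varieties for All Kolchin Polynomials}
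\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li constructed Chow forms and Chow varieties for irreducible partial differential varieties with Kolchin polynomial $(d+1)\binom{t+m}{m}-\binom{t+m-s}{m}$, and conjectured that no other variety has a Chow form. We first disprove this conjecture and determine all the exceptions: they are given by ordinary differential equations along a single vector field. We then extend the Chow form, by means of auxiliary variables, to every irreducible partial differential variety. Finally, we prove that partial differential Chow varieties exist for every Kolchin polynomial and every differential degree.
\end{abstract}

\maketitle

\section{Introduction}

Chow and van der Waerden \cite{chow} attached to a projective variety a single polynomial, its Chow form, from which the variety can be recovered. They showed that the coefficient vectors of the Chow forms of cycles of given dimension and degree fill out an algebraic set, the Chow variety. In this way the totality of such cycles becomes an object of algebraic geometry.

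For ordinary differential varieties there is a parallel theory. Gao, Li and Yuan \cite{GLY} proved that the tuples of $d+1$ hyperplanes with a common point on an irreducible variety of differential dimension $d$ are dense in the general component of one differential polynomial, the differential Chow form. Freitag, Li and Scanlon \cite{FLS} proved that differential cycles with fixed numerical invariants are parametrized by a differentially constructible set.

With $m\geq2$ derivations, elimination need not end in a single equation, as was already familiar to Janet \cite{janet}. So a partial differential variety may have no Chow form. Li \cite{Li} proved that an irreducible variety $V$ has one if its Kolchin polynomial is
\begin{equation}\label{eq-li}
\omega_V(t)=(d+1)\binom{t+m}{m}-\binom{t+m-s}{m}.
\end{equation}
The main theorem of that paper \cite[Theorem 6.12]{Li} states that the varieties with Kolchin polynomial \eqref{eq-li} and given differential degree have a Chow variety. Two problems are left open in \cite[Section 7]{Li}. The first is the conjecture that \eqref{eq-li} is also necessary for the Chow form to exist \cite[Conjecture 4.6]{Li}. The second is to find coordinates for arbitrary irreducible partial differential varieties, and to make those with fixed invariants into a constructible set. The closest later result that we know is that of Freitag, Le\'on S\'anchez and Li \cite{FLL}, who proved that the Kolchin polynomial is definable within any given definable family.

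In this paper we solve both problems. The conjecture is false, and Theorem \ref{th-existence} gives the exact criterion:
\begin{quote}
$V$ has a Chow form if and only if either \eqref{eq-li} holds or $V$ is \emph{essentially ordinary}.
\end{quote}
Roughly, the second condition says that $V$ is described by ordinary differential equations along one vector field, whose coefficients may involve the unknowns. It follows that the existence of the Chow form is not decided by the Kolchin polynomial. It also follows that $n+1$ generic partial differential polynomials in $n$ unknowns have a differential resultant exactly when at most one of them has positive order.

For the second problem, we attach to every irreducible $V$ a single differentially homogeneous polynomial that determines $V$. It is the Chow form of \cite{Li} whenever the latter exists, and otherwise it involves several copies of the hyperplane coefficients. Its degree of homogeneity extends the differential degree. Our main theorem, Theorem \ref{th-main}, removes the hypothesis \eqref{eq-li} from Li's theorem:
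\begin{quote}
For every $n$, $\omega$ and $r$, the Chow coordinates of the irreducible partial differential varieties in $\A^n$ with Kolchin polynomial $\omega$ and differential degree $r$ form a differentially constructible set over $\Q$.
\end{quote}
The same holds for cycles.

The criterion is proved by passing to K\"ahler differentials and studying how the relations among generic linear combinations depend on their coefficients. For the main theorem we follow the strategy of \cite{FLS, Li}, which is to replace a differential variety by an algebraic variety of jets and argue by definability. We combine it with the uniform bounds of \cite{FS, GL}, used as in \cite{FLL}.

The paper is arranged as follows. Section 2 fixes notation and collects known results. Section 3 treats generic linear combinations in differential modules. Section 4 gives the criterion for the existence of Chow forms. Section 5 introduces extended Chow forms and their properties, and Section 6 proves the main theorem.

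\section{Preliminaries}

In this section we recall what is needed from differential algebra; see \cite{kolchin, Li} for details.

All fields have characteristic $0$. Let $\ff$ be a differential field with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$, and let $\ee$ be a saturated differentially closed extension of larger cardinality. We write $\A^n=\ee^n$, where $n\geq1$, and use the prefix ``$\Delta$-'' for ``differential''. Let $\Theta$ be the monoid of derivative operators $\delta^\alpha$, $\alpha\in\mathbb N^m$, and let $\Theta'$ be the submonoid generated by $\delta_2,\dots,\delta_m$. Put
$$\beta(t)=\binom{t+m}{m}.$$
For a tuple $x$, the tuple of its derivatives of order at most $t$ is $x^{[t]}$. For $S\subseteq\A^n$, the Zariski closure of $\{x^{[t]}:x\in S\}$ is $B_t(S)$. It depends only on the Kolchin closure of $S$.

\subsection{Leaders and Kolchin polynomials}
Unless another ranking is named, we use the orderly ranking that compares the $\delta^\alpha y_j$ lexicographically by $(|\alpha|,j,\alpha)$. Let $V\subseteq\A^n$ be an irreducible $\Delta$-variety over $\ff$ with generic point $\eta$. Write $\ld(V)$ for the set of leaders of a characteristic set of $\I(V)$. The derivatives outside $\Theta\ld(V)$ are called \emph{parametric}. A derivative is parametric exactly when its value at $\eta$ is transcendental over the field generated over $\ff$ by the values of the lower derivatives. Hence the parametric derivatives of order at most $t$ give a transcendence basis of $\ff(\eta^{[t]})$ over $\ff$. Their number is $\dim B_t(V)$, and for large $t$ it is the value of the \emph{Kolchin polynomial} $\omega_V(t)$. If $V$ has $\Delta$-dimension $d$, then exactly $d$ of the variables have no derivative in $\ld(V)$, and $\omega_V(t)=d\beta(t)+O(t^{m-1})$.

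A prime $\Delta$-ideal is the \emph{general component} $\sat(F)$ of an irreducible $\Delta$-polynomial $F$ if $F$ alone is a characteristic set of it. This does not depend on the ranking \cite[Lemma 2.6]{Li}. The elements of $\sat(F)$ of order at most $\ord F$ are multiples of $F$.

\begin{fact}[{\cite[p.~160, Proposition 4]{kolchin}}]\label{fact-kolchin}
$\I(V)$ is the general component of a $\Delta$-polynomial of order $s$ if and only if $\omega_V(t)=n\beta(t)-\beta(t-s)$.
\end{fact}

\begin{fact}[{\cite[Proposition 6.1]{GL}; see also \cite[Section 2]{FLL}}]\label{fact-order}
Given $m,n,s$, there is an integer $T\geq s$ with the following property. Over any $\Delta$-field, every irreducible component of a system of $\Delta$-polynomial equations of order at most $s$ in $n$ unknowns has all its leaders of order at most $T$.
\end{fact}

\begin{lemma}\label{lem-finite}
Given $n$ and $\omega$, only finitely many sets occur as $\ld(V)$ for irreducible $V\subseteq\A^n$ with $\omega_V=\omega$.
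\end{lemma}
\begin{proof}
To $\Lambda=\ld(V)$ attach the ideal of $\Q[\xi_1,\dots,\xi_m,y_1,\dots,y_n]$ generated by the monomials $\xi^\alpha y_j$ with $\delta^\alpha y_j\in\Lambda$. An inclusion between two such ideals gives $\Theta\Lambda\subseteq\Theta\Lambda'$. If the Kolchin polynomials agree, counting forces $\Theta\Lambda=\Theta\Lambda'$ and so $\Lambda=\Lambda'$. By Maclagan's theorem \cite[Theorem 1.1]{maclagan}, a set of pairwise incomparable monomial ideals is finite.
\end{proof}

We denote by $\rho_n(\omega)$ the largest order of a derivative in these sets, or $0$ if there is no such derivative.

\subsection{Modules of differentials}
For a $\Delta$-field $K$, let $D_K=K[\Delta]$ be the ring of linear differential operators. The \emph{relations} among elements $x_1,\dots,x_k$ of a left $D_K$-module are the rows $P\in D_K^k$ with $\sum P_ix_i=0$. The order of a row is the largest order of an entry. If $L$ is a $\Delta$-extension of $K$ and $M$ is a $D_K$-module, then $M_L=L\otimes_KM$ is a $D_L$-module by the Leibniz rule.

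For $K=\ff\langle\eta\rangle$, the module of K\"ahler differentials $\Omega_{K/\ff}$ is a $D_K$-module in which $\delta_i(\dd f)=\dd(\delta_if)$ \cite{johnson}. It is generated by $\dd\eta_1,\dots,\dd\eta_n$. Elements of $K$ are algebraically independent over $\ff$ if and only if their differentials are linearly independent over $K$. So the differentials of the parametric derivatives form a basis.

Applying $\dd$ to the equation $A(\eta)=0$, for $A$ in a characteristic set, gives a relation whose leading coefficient is the nonzero value of the separant. Modulo these relations every row reduces to one involving only parametric derivatives. Therefore
\begin{equation}\label{eq-gen}
\text{the relations among the $\dd\eta_j$ are generated in order at most }\rho_n(\omega_V).
\end{equation}

\section{Generic linear combinations in differential modules}

In this section we decide when the relations among generic linear combinations of the generators of a module are all consequences of one relation.

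Let $K$ be a $\Delta$-field and $M$ a $D_K$-module generated by $e_1,\dots,e_n$. Let $M_t$ be the $K$-span of the $\theta e_j$ with $\ord\theta\leq t$, and put $M_{-1}=0$. Let $u_{ij}$ ($0\leq i\leq d$, $1\leq j\leq n$) be $\Delta$-indeterminates over $K$, and put
$$L=K\langle u_{ij}\rangle,\qquad z_i=\sum_{j=1}^nu_{ij}e_j\in M_L.$$
Let $\rr\subseteq D_L^{d+1}$ be the module of relations among $z_0,\dots,z_d$, and $\rr_{\leq t}$ the space of those of order at most $t$.

For $P=\sum p_\gamma\delta^\gamma\in D_L$, put
$$P^{(\alpha)}=\sum_{\gamma\geq\alpha}\frac{\gamma!}{(\gamma-\alpha)!}\,p_\gamma\delta^{\gamma-\alpha}.$$
The $K$-derivations $\partial/\partial(\delta^\alpha u_{ij})$ of $L$ act on $D_L=L\otimes_KD_K$ and on $M_L$ through the first factor. The following is a linear version of an identity used for Chow forms in \cite{GLY, Li}.

\begin{lemma}\label{lem-variation}
For $P=(P_0,\dots,P_d)\in\rr$ and all $i,j,\alpha$,
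\begin{equation}\label{eq-variation}
P_i^{(\alpha)}e_j=-\alpha!\sum_{k=0}^d\frac{\partial P_k}{\partial(\delta^\alpha u_{ij})}\,z_k.
\end{equation}
In particular, if $\rr_{\leq h}\neq0$, then $e_j=\sum_kA_{jk}z_k$ for operators $A_{jk}\in D_L$ of order at most $h$.
\end{lemma}
\begin{proof}
We have $\delta^\gamma z_k=\sum_j\sum_{\alpha\leq\gamma}\binom\gamma\alpha\delta^\alpha(u_{kj})\,\delta^{\gamma-\alpha}e_j$. So \eqref{eq-variation} results from applying $\partial/\partial(\delta^\alpha u_{ij})$ to $\sum P_kz_k=0$. If $P_i\neq0$ and $\delta^\alpha$ is a monomial of highest order in $P_i$, then $P_i^{(\alpha)}$ is a nonzero element of $L$. This gives the last assertion.
\end{proof}

A \emph{vector field} over $K$ is a nonzero $K$-linear combination of the $\delta_i$. Up to a factor and a renumbering of the derivations, it has the form
\begin{equation}\label{eq-X}
X=\delta_1+a_2\delta_2+\dots+a_m\delta_m,\qquad a_i\in K.
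\end{equation}
The subring $K[X]$ of $D_K$ is a ring of ordinary differential operators, so its left ideals are principal. The products $\theta'X^k$ with $\theta'\in\Theta'$ and $k\geq0$ form a $K$-basis of $D_K$, and $\Theta'$ is a basis of $D_K$ as a right $K[X]$-module. Each commutator $[X,\delta_i]$ is a $K$-linear combination of $\delta_2,\dots,\delta_m$.

We begin with a single linear combination.

\begin{proposition}\label{prop-one}
Let $d=0$. Suppose that $\dim_KM_0\geq2$ and that $\rr=D_LR$ with $R\neq0$ of order $s$. Then $s\geq2$, and $R\in L[X]$ for a vector field $X$ over $K$.
\end{proposition}
\begin{proof}
Write $z=z_0$. By Lemma \ref{lem-variation}, $e_j=A_jz$ with $\ord A_j\leq s$. Thus $z\neq0$, $s\geq1$, and $\dim M_t\leq\beta(t+s)-\beta(t)=O(t^{m-1})$. So there are nonzero $Q_j\in D_K$ with $Q_je_j=0$.

Let $X$ be any vector field of the form \eqref{eq-X}, and let $w\geq1$ be rational. Give $\theta'X^k$ the weight $k+w\ord\theta'$. This defines a filtration of $D_L$ whose graded ring is the commutative polynomial ring $L[\xi_1,\dots,\xi_m]$. Here $\xi_1$ is the class of $X$, and $\xi_i$ is the class of $\delta_i$ for $i\geq2$. Write $\sigma(P)$ for the symbol of $P$ in this ring.

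\smallskip
\emph{Claim. If $R$ has weight $s$ and the coefficient of $X^s$ in $R$ is $1$, then $p=\sigma(R)$ equals $(\xi_1+q)^s$, where $q\in K[\xi_2,\dots,\xi_m]$ is zero or homogeneous of weight $1$.}
\smallskip

We first show that $p$ has coefficients in $K$, by the usual argument for the invariance of the characteristic variety. All weights are multiples of some $\epsilon>0$. Let $N_t$ be the span of the $Pe_j$ with $P\in D_L$ of weight at most $t$. Let $Q=Q_1\cdots Q_n$ have weight $k$. For each $j$, the operator $QP$ has the same symbol as a left multiple of $Q_j$. Hence $QN_t\subseteq N_{t+k-\epsilon}$. Let $h$ bound the weights of the $A_j$. Since $z\in N_0$, we get $Q^\nu z=C_\nu z$ with $C_\nu$ of weight at most $\nu(k-\epsilon)+h$. For large $\nu$, the operator $Q^\nu-C_\nu\in D_LR$ therefore has symbol $\sigma(Q)^\nu$. So $p$ divides a nonzero polynomial over $K$. As $L/K$ is purely transcendental and one coefficient of $p$ is $1$, we have $p\in K[\xi_1,\dots,\xi_m]$.

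It follows that every $\partial R/\partial(\delta^\alpha u_{0j})$ has weight less than $s$. Choose $e=e_j\notin Lz$, which is possible since $\dim M_0\geq2$. Abbreviate $R^{(i,0,\dots,0)}$ to $R^{(i)}$. By \eqref{eq-variation},
\begin{equation}\label{eq-low}
R^{(i)}e=G_iz\quad\text{with $G_i\in D_L$ of weight less than $s$}\qquad(0\leq i\leq s).
\end{equation}
The map $P\mapsto P^{(1,0,\dots,0)}$ is a derivation of the ring $D_L$ that kills $L$ and $\delta_2,\dots,\delta_m$ and sends $X$ to $1$. So $\sigma(R^{(i)})$ is the $i$th derivative $p^{(i)}$ of $p$ with respect to $\xi_1$, and $R^{(s)}=s!$. Taking $i=s$ in \eqref{eq-low} gives $e=Az$ with $A$ of weight less than $s$. This weight is at least $1$, because $e\notin Lz$. Let $l$ be its integer part. Then $1\leq l<s$, and in particular $s\geq2$. For $0\leq i\leq l$ the operator $R^{(i)}A$ has weight at least $s$, and $R^{(i)}A-G_i\in D_LR$. Therefore
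$$p\ \text{ divides }\ p^{(i)}\sigma(A)\qquad(0\leq i\leq l).$$

Regard $p$ and $\sigma(A)$ as polynomials in $\xi_1$ over an algebraic closure of $L(\xi_2,\dots,\xi_m)$. The first is monic of degree $s$, and the second is nonzero of degree at most $l$. Let $\gamma$ be a root of $p$ of multiplicity $\mu_\gamma$, and take $i=\min(\mu_\gamma,l)$. Then $p^{(i)}$ vanishes at $\gamma$ to order exactly $\mu_\gamma-i$, so $\sigma(A)$ vanishes there to order at least $i$. Hence
$$\sum_\gamma\min(\mu_\gamma,l)\leq l<s=\sum_\gamma\mu_\gamma.$$
So some $\mu_\gamma$ exceeds $l$, and then there is no other root. Thus $p=(\xi_1+q)^s$, where $sq$ is the coefficient of $\xi_1^{s-1}$ in $p$. The claim is proved.

After an invertible $\Q$-linear change of the derivations and a rescaling of $R$, we may assume that $\delta_1^s$ has coefficient $1$ in $R$. The claim, for the vector field $\delta_1$ and $w=1$, shows that $s\geq2$ and that the principal symbol of $R$ is $(\xi_1+a_2\xi_2+\dots+a_m\xi_m)^s$ with $a_i\in K$. Define $X$ by \eqref{eq-X} with these $a_i$. Then $R-X^s$ has order less than $s$. Suppose that $R\notin L[X]$. Let $w$ be the minimum of $(s-k)/\ord\theta'$ over the monomials $\theta'X^k$ of $R$ with $\theta'\neq1$. Then $w>1$, the operator $R$ has weight $s$, and $\sigma(R)\neq\xi_1^s$. But no nonzero polynomial in $\xi_2,\dots,\xi_m$ has weight $1$, so the claim gives $\sigma(R)=\xi_1^s$. This contradiction shows that $R\in L[X]$.
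\end{proof}

For general $d$ we make the following assumption, which is empty when $d=0$.
\begin{itemize}
\item[(H)] For every $h\geq0$, the elements $\theta e_j$ with $\ord\theta=h$ and $1\leq j\leq d$ are linearly independent modulo $M_{h-1}$.
\end{itemize}

\begin{lemma}\label{lem-indep}
Assume {\rm(H)} and fix $i$. If $(P_k)_{k\neq i}$ is a nonzero row of order $h$ over $D_L$, then $\sum_{k\neq i}P_kz_k\notin L\otimes M_{h-1}$.
\end{lemma}
\begin{proof}
By symmetry let $i=0$. For $\ord\theta=h$ we have $\theta z_k\equiv\sum_ju_{kj}\theta e_j$ modulo $L\otimes M_{h-1}$. By (H), these classes, for $1\leq k\leq d$, become linearly independent when $u_{kk}$ is specialized to $1$ and the other $u_{kj}$ to $0$. So they are linearly independent over $L$.
\end{proof}

Let $X$ be as in \eqref{eq-X}, and let $N\supseteq M_0$ be a $K[X]$-submodule of $M$. We say that $M$ is \emph{induced from $N$ along $X$} if the surjection $D_K\otimes_{K[X]}N\to M$ is bijective. Equivalently, when $b$ runs over a $K$-basis of $N$, the elements $\theta'b$ with $\theta'\in\Theta'$ are linearly independent. This condition is unaffected by extending $K$ to $L$. If it holds, then, since $D_K$ is free as a right $K[X]$-module,
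\begin{equation}\label{eq-flat}
\text{the relations among elements of $N$ are generated by those over }K[X].
\end{equation}

\begin{theorem}\label{th-module}
Assume {\rm(H)} and $\rr\neq0$.
\begin{enumerate}
\item[1)] If $M$ is induced along a vector field, then $\rr$ is generated by one element.
\item[2)] Suppose that $\rr$ is generated by one element and $\dim M_0\geq d+2$. Then, after renumbering the derivations, there is $X$ as in \eqref{eq-X} such that $M$ is induced from $N=K[X]M_0$ along $X$. Moreover,
\begin{equation}\label{eq-growth}
\dim_K\operatorname{span}\{X^ke_j:k\leq t,\ 1\leq j\leq n\}\leq dt+O(1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
1) By \eqref{eq-flat} over $L$, the module $\rr$ is generated by $\rr\cap L[X]^{d+1}$. By Lemma \ref{lem-indep}, the map $P\mapsto P_0$ identifies the latter with a left ideal of $L[X]$, which is principal.

2) Let $R=(R_0,\dots,R_d)$ generate $\rr$, and let $s$ be its order. Lemma \ref{lem-indep}, applied to $R_iz_i=-\sum_{k\neq i}R_kz_k$, shows that every $R_i$ is nonzero of order $s$. Put
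$$K_i=K\langle u_{kj}:k\neq i\rangle,\qquad M^{i}=M_{K_i}\Big/\sum_{k\neq i}D_{K_i}z_k.$$
By the same lemma, the images of the $e_j$ in $M^i$ span a space of dimension $\dim M_0-d\geq2$. The annihilator of $z_i$ in $L\otimes_{K_i}M^i$ is $D_LR_i$. By Proposition \ref{prop-one}, $s\geq2$ and $R_i\in L[X_i]$ for a vector field $X_i$ over $K_i$. So $R_i$ has principal symbol $c_il_i^s$, where $c_i\in L^*$ and $l_i$ is the symbol of $X_i$.

Fix $i\geq1$ and replace the indeterminates $u_{ij}$ by $u_{ij}-u_{0j}$. This replaces $z_i$ by $z_i-z_0$ and $R_0$ by $R_0+R_i$. By what was just proved, $c_0l_0^s+c_il_i^s$ is also a multiple of the $s$th power of a linear form. If $l_0$ and $l_i$ were independent, it would have $s\geq2$ distinct linear factors over an algebraic closure. So all the $X_i$ are proportional. After renumbering the derivations, they are proportional to one $X=\delta_1+\sum_{i\geq2}a_i\delta_i$, whose coefficients lie in $\bigcap_iK_i=K$.

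Thus $R\in L[X]^{d+1}$. The operators $\partial R_k/\partial(\delta^\alpha u_{ij})$ also lie in $L[X]$, because $X$ is defined over $K$. So \eqref{eq-variation} with $\alpha=(s,0,\dots,0)$ expresses each $e_j$ as an $L$-linear combination of the $X^kz_i$ with $k\leq s$. Hence $N_L=\sum_iL[X]z_i$, and we obtain maps
$$D_L^{d+1}/D_LR\longrightarrow D_L\otimes_{L[X]}N_L\longrightarrow M_L.$$
The first is surjective and the composite is injective. So the second is injective, and $M$ is induced from $N$. Finally, the space in \eqref{eq-growth} lies in the $L$-span of the $X^kz_i$ with $k\leq t+s$. These satisfy the independent relations $R,XR,\dots,X^tR$, so its dimension is at most $(d+1)(t+s+1)-(t+1)$.
\end{proof}

\section{Existence of partial differential Chow forms}

In this section we determine which irreducible $\Delta$-varieties have a Chow form.

Let $V\subseteq\A^n$ be irreducible over $\ff$ of $\Delta$-dimension $d$, with generic point $\eta$. Write $\bu_i=(u_{i0},\dots,u_{in})$ and $\bu=(\bu_0,\dots,\bu_d)$. Let $Z(V)\subseteq\A^{(n+1)(d+1)}$ be the Kolchin closure of the set of values of $\bu$ for which the equations
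$$u_{i0}+u_{i1}y_1+\dots+u_{in}y_n=0\qquad(i=0,\dots,d)$$
have a solution in $V$. It is irreducible. A generic point $\zeta$ is obtained by taking the $u_{ij}$ with $j\geq1$ to be $\Delta$-indeterminates over $\ff\langle\eta\rangle$ and giving $u_{i0}$ the value $\zeta_i=-\sum_ju_{ij}\eta_j$. Following \cite[Definition 4.3]{Li}, if $\I(Z(V))$ is the general component of an irreducible $F$, then $F$ is called the \emph{$\Delta$-Chow form} of $V$.

We apply Section 3 to
$$K=\ff\langle\eta\rangle,\qquad M=\Omega_{K/\ff},\qquad e_j=\dd\eta_j.$$
Then $\dim M_t=\dim B_t(V)$. Assumption (H) holds if we list first the $d$ variables with no derivative in $\ld(V)$. Also $\rr\neq0$, since $\dim M_t<(d+1)\beta(t)$ for large $t$.

\begin{lemma}\label{lem-cyclic}
For large $t$,
\begin{equation}\label{eq-omegaZ}
\omega_{Z(V)}(t)=(n+1)(d+1)\beta(t)-\dim_L\rr_{\leq t}.
\end{equation}
The variety $V$ has a $\Delta$-Chow form of order $s$ if and only if $\rr$ is generated by one row of order $s$.
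\end{lemma}
\begin{proof}
Let $u=(u_{ij})_{j\geq1}$. We have $M_L=\Omega_{L/\ff\langle u\rangle}$ and $\dd\zeta_i=-z_i$. The derivatives of $u$ of order greater than $t$ are algebraically independent over $K(u^{[t]})$. So $\zeta_0^{[t]},\dots,\zeta_d^{[t]}$ have the same transcendence degree over $\ff(u^{[t]})$ as over $\ff\langle u\rangle$, namely $(d+1)\beta(t)-\dim\rr_{\leq t}$. This proves \eqref{eq-omegaZ}.

If $\rr=D_LR$ with $R$ of order $s$, then $\dim\rr_{\leq t}=\beta(t-s)$, and Fact \ref{fact-kolchin} applies. Conversely, let $F$ be a $\Delta$-Chow form of order $s$, so that $\dim\rr_{\leq t}=\beta(t-s)$ for large $t$. Some $\theta u_{i0}$ occurs in $F$, and $\partial F/\partial(\theta u_{i0})\notin\sat(F)$. So applying $\dd$ to $F(\zeta)=0$ gives a nonzero $R\in\rr_{\leq s}$. Its left multiples by operators of order at most $t-s$ form a subspace of $\rr_{\leq t}$ of dimension $\beta(t-s)$. Hence $\rr=D_LR$, and $R$ has order $s$.
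\end{proof}

For the rest of this section, $m\geq2$.

\begin{definition}\label{def-ordinary}
The variety $V$ is \emph{essentially ordinary} if, after renumbering the derivations, there are a field $E$ with $\ff(\eta)\subseteq E\subseteq\ff\langle\eta\rangle$ and elements $a_2,\dots,a_m\in E$ such that
\begin{enumerate}
\item[1)] $X=\delta_1+a_2\delta_2+\dots+a_m\delta_m$ maps $E$ into itself;
\item[2)] a transcendence basis of $E$ over $\ff$ is differentially independent over $\ff$ with respect to $\delta_2,\dots,\delta_m$.
\end{enumerate}
\end{definition}

Thus $(E,X)$ is an ordinary differential field, and no equation is imposed in the remaining directions. Taking differentials shows that 2) does not depend on the transcendence basis.

Theorem \ref{th-module} produces a vector field with coefficients in $K$. The next lemma is what allows us to pass from the module $N$ to a field $E$ containing these coefficients.

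\begin{lemma}\label{lem-integrable}
Suppose that $\dim M_0\geq d+2$, that $M=\Omega_{K/\ff}$ is induced from $N=K[X]M_0$ along the vector field \eqref{eq-X}, and that \eqref{eq-growth} holds. Then $\dd a_2,\dots,\dd a_m\in N$.
\end{lemma}
\begin{proof}
The exterior derivative $\dd\colon M\to\bigwedge^2_KM$ commutes with each $\delta_i$, as one checks on elements $f\,\dd g$. Hence
$$\dd(Xx)=X(\dd x)+\sum_{i\geq2}\dd a_i\wedge\delta_ix\qquad(x\in M).$$
Put $\overline M=M/N$, a $K[X]$-module. Since $\dd(fx)=\dd f\wedge x+f\,\dd x$, the exterior derivative induces a $K$-linear map $\phi\colon N\to\bigwedge^2\overline M$. It vanishes on $M_0$, because $\dd e_j=0$.

Let $X$ act on $\mathcal T=K\delta_2\oplus\dots\oplus K\delta_m$ by commutators. The map $\mathcal T\otimes_KN\to\overline M$ given by $\tau\otimes x\mapsto\tau x$ is well defined and commutes with $X$. It is injective because $M$ is induced from $N$.

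Let $\uu$ be an ordinary differentially closed field extending $(K,X)$, with derivation still written $X$. Extend scalars to $\uu$ in $M_0$, $N$, $\overline M$, $\mathcal T$ and the two maps above, keeping their names. Then $\mathcal T$ has a basis $\tau_2,\dots,\tau_m$ annihilated by $X$. So $(x_i)\mapsto\sum\tau_ix_i$ is an embedding of $\uu[X]$-modules $N^{m-1}\to\overline M$. Define $\alpha_i\in\overline M$ by $\sum\dd a_i\otimes\delta_i=\sum\alpha_i\otimes\tau_i$ in $\overline M\otimes\mathcal T$. Then
\begin{equation}\label{eq-phi}
\phi(Xx)-X\phi(x)=\sum_{i\geq2}\alpha_i\wedge\tau_ix\qquad(x\in N).
\end{equation}
We must show that all $\alpha_i$ are zero.

Call a $\uu[X]$-linear map from a module to $\uu$ a \emph{solution} of that module. Every nonzero operator in $\uu[X]$ is surjective on $\uu$, so by Baer's criterion solutions extend from submodules. Every operator of positive order has a nonzero zero in $\uu$. So every nonzero cyclic module has a nonzero solution, and an element annihilated by all solutions is zero. For a solution $\lambda$ of $\overline M$, let $\lambda_i$ be the solution $x\mapsto\lambda(\tau_ix)$ of $N$. The solutions $\lambda_2,\dots,\lambda_m$ can be prescribed arbitrarily. Consequently every solution of $\overline M$ is a sum of solutions $\lambda$ with at most one nonzero $\lambda_i$. Fix such a $\lambda$ and an index $k$. It suffices to prove that $\lambda(\alpha_k)=0$.

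Since $\dim M_0\geq d+2$, there are linearly independent $h_0,\dots,h_d\in M_0$ on which all $\lambda_i$ vanish. Choose $f_i\in\uu$ with $Xf_i=\lambda(\alpha_i)$. Let $\chi$ be any solution of $N$. Choose a solution $\mu$ of $\overline M$ with $\mu_k=\chi$ and $\mu_i=0$ for $i\neq k$, and choose $g_i\in\uu$ with $Xg_i=\mu(\alpha_i)$. Put
$$\psi=(\lambda\wedge\mu)\circ\phi+\sum_{i\geq2}(f_i\mu_i-g_i\lambda_i),$$
where $(\lambda\wedge\mu)(x\wedge y)=\lambda(x)\mu(y)-\mu(x)\lambda(y)$. By \eqref{eq-phi},
$$\psi(Xx)-X\psi(x)=\sum_{i\geq2}\Big(\big(\lambda(\alpha_i)-Xf_i\big)\mu_i(x)-\big(\mu(\alpha_i)-Xg_i\big)\lambda_i(x)\Big)=0.$$
So $\psi$ is a solution of $N$, and $\psi(h_l)=f_k\chi(h_l)$ for $l=0,\dots,d$.

By \eqref{eq-growth} there is a nontrivial relation $\sum_lQ_lh_l=0$ with $Q_l\in\uu[X]$. Take one of least order $q$. Then $q\geq1$, as the $h_l$ are linearly independent. We have
$$\chi\Big(\sum_lQ_l(f_kh_l)\Big)=\sum_lQ_l\big(\psi(h_l)\big)=\psi\Big(\sum_lQ_lh_l\Big)=0.$$
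Since $\chi$ is arbitrary and $f_k$ does not depend on it, $\sum_lQ_l(f_kh_l)=0$. Therefore $\sum_l[Q_l,f_k]h_l=0$. If $Xf_k\neq0$, this is a nontrivial relation of order $q-1$, which is impossible. Thus $\lambda(\alpha_k)=Xf_k=0$.
\end{proof}

We can now give the criterion.

\begin{theorem}\label{th-existence}
Let $m\geq2$, and let $V\subseteq\A^n$ be an irreducible $\Delta$-variety over $\ff$ of $\Delta$-dimension $d$. The $\Delta$-Chow form of $V$ exists if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\omega_V(t)=(d+1)\binom{t+m}{m}-\binom{t+m-s}{m}$ for some $s\in\mathbb N$;
\item[(b)] $V$ is essentially ordinary.
\end{enumerate}
More precisely, existence is equivalent to {\rm(a)} if $\dim B_0(V)\leq d+1$, and to {\rm(b)} if $\dim B_0(V)\geq d+2$.
\end{theorem}
\begin{proof}
The sufficiency of (a) is \cite[Theorem 4.5]{Li}. For any $X$ as in \eqref{eq-X} and $f\in K$, we have
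\begin{equation}\label{eq-dX}
\dd(Xf)=X(\dd f)+\sum_{i\geq2}\delta_i(f)\,\dd a_i.
\end{equation}
Suppose (b) holds, and let $N$ be the $K$-span of $\dd E$. It contains $M_0$, and it is stable under $X$ by \eqref{eq-dX}. The differentials of a transcendence basis of $E$ over $\ff$ form a basis of $N$. So condition 2) of Definition \ref{def-ordinary} says that $M$ is induced from $N$. By Theorem \ref{th-module} and Lemma \ref{lem-cyclic}, the $\Delta$-Chow form exists.

Conversely, suppose that it exists, so that $\rr=D_LR$ with $R$ of some order $s$. If $\dim M_0\leq d+1$, the generic elements $z_0,\dots,z_d$ span $L\otimes M_0$. Then their derivatives of order at most $t$ span $L\otimes M_t$, and $\omega_V(t)=(d+1)\beta(t)-\beta(t-s)$.

Let $\dim M_0\geq d+2$. Take $X$ and $N=K[X]M_0$ from Theorem \ref{th-module}, and put
$$E=\{f\in K:\dd f\in N\}.$$
This is a field containing $\ff(\eta)$. It contains the $a_i$ by Lemma \ref{lem-integrable}, and so it is stable under $X$ by \eqref{eq-dX}. Again by \eqref{eq-dX}, the $K$-span of $\dd E$ is stable under $X$. This span lies between $M_0$ and $N$, so it equals $N$. Since $M$ is induced from $N$, condition 2) of Definition \ref{def-ordinary} holds.
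\end{proof}

The following corollary describes exactly what the Kolchin polynomial says about existence. For $\mathbf s=(s_1,\dots,s_{n-d})\in\mathbb N^{n-d}$, put
$$\omega_{\mathbf s}(t)=n\beta(t)-\sum_{i=1}^{n-d}\beta(t-s_i).$$

\begin{cor}\label{cor-polynomials}
Consider irreducible $\Delta$-varieties in $\A^n$ of $\Delta$-dimension $d$.
\begin{enumerate}
\item[1)] Some variety with Kolchin polynomial $\omega$ has a $\Delta$-Chow form if and only if $\omega=\omega_{\mathbf s}$ for some $\mathbf s$. The order of the form is then $\sum s_i$.
\item[2)] All varieties with Kolchin polynomial $\omega_{\mathbf s}$ have a $\Delta$-Chow form if and only if at most one $s_i$ is nonzero.
\end{enumerate}
\end{cor}
\begin{proof}
1) The equations $\delta_1^{s_i}y_i=0$ ($i\leq n-d$) define an essentially ordinary variety with Kolchin polynomial $\omega_{\mathbf s}$. Conversely, let $V$ have a $\Delta$-Chow form. In case (a), take $\mathbf s=(s,0,\dots,0)$, or the empty tuple if $d=n$. In case (b), the relations among the $e_j$ over $K[X]$ form a free module. Choose a basis $Q_1,\dots,Q_k$ whose orders $s_i$ have the least possible sum. The leading coefficient vectors of the $Q_i$ are linearly independent, since otherwise one order could be lowered. Hence $\ord\sum P_iQ_i=\max(\ord P_i+s_i)$ for $P_i\in D_K$. By \eqref{eq-flat}, $\omega_V(t)=n\beta(t)-\sum_{i\leq k}\beta(t-s_i)$, and so $k=n-d$.

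Let $s$ be the order of the form. By Lemma \ref{lem-indep}, the entry $R_0$ of a generator of $\rr$ has order $s$, and the image of $L\otimes M_t$ in $M_L/\sum_{i\geq1}D_Lz_i\cong D_L/D_LR_0$ has dimension $\dim M_t-d\beta(t)$. By Lemma \ref{lem-variation}, for large $t$ this lies between $\beta(t)-\beta(t-s)$ and $\beta(t+s)-\beta(t)$. Comparing coefficients of $t^{m-1}$ gives $s=\sum s_i$.

2) If at most one $s_i$ is nonzero, then (a) holds. Suppose $s_1,s_2>0$, and replace $\delta_1^{s_2}y_2$ by $\delta_2^{s_2}y_2$ in the equations above. The Kolchin polynomial is unchanged, and $\dim B_0(V)\geq d+2$. The annihilators of $e_1$ and $e_2$ are $D_K\delta_1^{s_1}$ and $D_K\delta_2^{s_2}$. If (b) held, \eqref{eq-flat} would make $X$ proportional to both $\delta_1$ and $\delta_2$. So this variety has no $\Delta$-Chow form.
\end{proof}

\begin{example}
Let $m=2$. Both $\V(\delta_1y_1,\delta_1y_2)$ and $\V(\delta_1y_1,\delta_2y_2)$ have Kolchin polynomial $2t+2$. This is not of the form \eqref{eq-li}, since the only such polynomial with leading term $2t$ is $2t+1$. The first variety has a $\Delta$-Chow form, the Wronskian of $u_{00},u_{01},u_{02}$ with respect to $\delta_1$. So \cite[Conjecture 4.6]{Li} is false. The second variety has no $\Delta$-Chow form.

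For nonlinear examples, take any $m\geq2$ and any $a_i,b_j\in\ff[y_1,\dots,y_n]$. The system
$$\delta_1y_j+a_2(y)\delta_2y_j+\dots+a_m(y)\delta_my_j=b_j(y)\qquad(j=1,\dots,n)$$
defines an essentially ordinary variety, with $E=\ff(\eta)$. It has a $\Delta$-Chow form of order $n$.
\end{example}

Recall that a generic $\Delta$-polynomial of given order and degree contains all monomials within these bounds, with $\Delta$-indeterminates as coefficients. For $m=1$, the ideal $\mathcal I$ below is always the general component of the differential resultant \cite{GLY}.

\begin{cor}
Let $m\geq2$. Let $P_0,\dots,P_n$ be independent generic $\Delta$-polynomials in $n$ unknowns, of orders $s_i$ and positive degrees, with coefficients $\bv_i$. The prime ideal $\mathcal I=[P_0,\dots,P_n]\cap\Q\{\bv_0,\dots,\bv_n\}$ is the general component of a $\Delta$-polynomial if and only if at most one $s_i$ is positive.
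\end{cor}
\begin{proof}
Let $s_0\geq\dots\geq s_n$ and $\ff=\Q\langle\bv_1,\dots,\bv_n\rangle$. By \cite[Corollary 3.6]{Li}, $W=\V(P_1,\dots,P_n)$ is irreducible over $\ff$, with $\omega_W(t)=\sum_{i\geq1}(\beta(t)-\beta(t-s_i))$. Let $V$ be the image of $W$ under the embedding given by the nonconstant monomials of $P_0$. Then $\I(Z(V))$ is the localization of $\mathcal I$ obtained by inverting the nonzero elements of $\Q\{\bv_1,\dots,\bv_n\}$. For an elimination ranking with $\bv_0$ highest, the two ideals have the same leaders. So $\mathcal I$ is a general component if and only if $V$ has a $\Delta$-Chow form.

If $s_1=0$, then $\omega_V=0$ and (a) holds. Let $s_1>0$, and let $x$ be a generic point of $W$. As $\omega_W$ is not constant, some $x_j$ is transcendental over $\ff$, and some first derivative of $x$ is transcendental over $\ff(x)$. Since $s_0\geq1$, all entries of $x^{[1]}$ are coordinates of a generic point of $V$. Thus $\dim B_0(V)\geq2$. A field $E$ as in Definition \ref{def-ordinary} would contain both $x_j$ and $\delta_2x_j$. This contradicts condition 2) for a transcendence basis containing $x_j$.
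\end{proof}

\section{Extended Chow forms and their properties}

In this section we represent every irreducible $\Delta$-variety by a single $\Delta$-polynomial. From now on $m\geq1$, and \emph{irreducible} means irreducible over $\ee$. This is the notion that is preserved by extension of the ground field. Varieties that are irreducible only over $\ff$ will be covered, as cycles, by Corollary \ref{cor-cycles}.

\begin{lemma}\label{lem-recover}
Let $V$ be irreducible and $Z=Z(V)$. Suppose that $B_s(Z)$ has positive codimension and degree $g$. There are $\Delta$-polynomials $G_0,\dots,G_n$ of order at most $s$ and degree at most $g$, depending only on $Z$ and $s$, such that $G_0\notin\I(Z)$ and $V$ is the Kolchin closure of the image of $Z\setminus\V(G_0)$ under $(G_1/G_0,\dots,G_n/G_0)$. In particular, $Z(V)$ determines $V$.
\end{lemma}
\begin{proof}
Let $G$ be a nonzero polynomial of least degree vanishing on $B_s(Z)$. Its degree is at most $g$ \cite[Proposition 3]{heintz}, and none of its nonzero partial derivatives vanishes on $Z$. Since the $u_{ij}$ with $j\geq1$ are $\Delta$-independent on $Z$, some $\theta u_{i0}$ occurs in $G$. Take one of highest order, and put $G_j=\partial G/\partial(\theta u_{ij})$. Choose $\eta$ and $\zeta$ generic over a field of definition of $V$ and $G$. Differentiating $G(\zeta)=0$ with respect to the indeterminate $\theta u_{ij}$, for $j\geq1$, gives $G_j(\zeta)-\eta_jG_0(\zeta)=0$. So the map sends $\zeta$ to $\eta$.
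\end{proof}

We use the algebraic Chow form in point coordinates; see \cite[Chapter 3, Section 2]{GKZ}. Let $B$ be an irreducible cone of positive dimension, codimension $c\geq1$ and degree $g$ in a vector space over $\ee$. The set
\begin{equation}\label{eq-hyper}
\{(w_1,\dots,w_c):\ t_1w_1+\dots+t_cw_c\in B\text{ for some nonzero }(t_1,\dots,t_c)\in\ee^c\}
\end{equation}
is an irreducible hypersurface. Its irreducible equation $\Phi_B$ is homogeneous of degree $g$ in each $w_k$, and
\begin{equation}\label{eq-back}
B=\{w:\Phi_B(w,w_2,\dots,w_c)=0\text{ for all }w_2,\dots,w_c\}.
\end{equation}

Let $V\subseteq\A^n$ be irreducible of $\Delta$-dimension $d$, and put
$$Z=Z(V),\qquad s=\rho_{(n+1)(d+1)}(\omega_Z),\qquad B=B_s(Z).$$
The variety $Z$ is stable under permutations of the $\bu_i$, and under multiplication of each $\bu_i$ by any element of $\ee^*$. Multiplying by constants shows that $B$ is a cone. It is irreducible of positive dimension. Its codimension $c$ is positive, since $\ld(Z)$ is nonempty and consists of derivatives of order at most $s$.

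\begin{definition}
Let $\bu^{(1)}=\bu,\bu^{(2)},\dots$ be independent copies of the tuple of $\Delta$-indeterminates $\bu$, and write $\bU_i=(\bu_i^{(1)},\dots,\bu_i^{(c)})$. The \emph{extended $\Delta$-Chow form} of $V$ is the $\Delta$-polynomial
$$F_V(\bU_0,\dots,\bU_d)=\Phi_B\big((\bu^{(1)})^{[s]},\dots,(\bu^{(c)})^{[s]}\big).$$
It is defined up to a factor in $\ee^*$.
\end{definition}

A $\Delta$-polynomial is \emph{$\Delta$-homogeneous of degree $r$} in a set of variables if multiplying them by a $\Delta$-indeterminate $\lambda$ multiplies it by $\lambda^r$.

\begin{theorem}\label{th-extended}
Let $V\subseteq\A^n$ be irreducible of $\Delta$-dimension $d$.
\begin{enumerate}
\item[1)] $V$ has a $\Delta$-Chow form if and only if $c=1$, and this form is then $F_V$.
\item[2)] $F_V$ is irreducible of order $s$. It is $\Delta$-homogeneous of the same degree $r$ in each $\bU_i$, and $(d+1)r=c\deg B$.
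\item[3)] $F_V$ determines $V$. Moreover, $V$ is defined over $\ff$ if and only if $F_V$ can be taken with coefficients in $\ff$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Suppose $\I(Z)=\sat(F)$. By Fact \ref{fact-kolchin}, every irreducible variety in $\A^{(n+1)(d+1)}$ with Kolchin polynomial $\omega_Z$ has a single leader, of order $\ord F$. So $s=\ord F$, the cone $B$ is the hypersurface $F=0$, and $\Phi_B=F$. Conversely, if $c=1$, then only one derivative of order at most $s$ is not parametric. So $Z$ has a single leader, and $\I(Z)$ is a general component.

2) Irreducibility is that of $\Phi_B$. If no derivative of order $s$ occurred in $F_V$, then by \eqref{eq-back} all derivatives of order $s$ would be parametric for $Z$. This is false, because $Z$ has a leader of order at most $s$.

Multiplication of $\bu_0$ by $\lambda\in\ee^*$ induces a linear automorphism of the space of $s$-jets that preserves $B$. It therefore preserves \eqref{eq-hyper}, and
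$$F_V(\lambda\bU_0,\bU_1,\dots,\bU_d)=\kappa F_V$$
for some $\kappa\in\ee^*$. Now $\theta(\lambda u)$ is $\lambda\theta u$ plus terms in lower derivatives of $u$. As in \cite[Theorem 5.3]{Li}, comparing lexicographically leading monomials gives $\kappa=\lambda^r$, where $r$ is the degree in $\bU_0$ of the leading monomial of $F_V$. By symmetry the same $r$ serves for each $\bU_i$. The total degree of $F_V$ is $c\deg B$.

3) The polynomial $F_V$ determines $s$ as its order, $c$ as the number of copies that occur, and then $B$ by \eqref{eq-back}. Suppose $F_V=F_{V'}$, and put $Z'=Z(V')$. Then $B_s(Z)=B_s(Z')$, and both varieties have characteristic sets of order at most $s$. A characteristic set of $Z$ thus vanishes on $Z'$, while its initials and separants do not. So $Z'\subseteq Z$, and by symmetry $Z=Z'$. Lemma \ref{lem-recover} gives $V=V'$.

The injective map $V\mapsto\ee^*F_V$ commutes with $\Delta$-automorphisms of $\ee$. A $\Delta$-variety, or a point of projective space, is defined over $\ff$ exactly when it is fixed by all $\Delta$-automorphisms over $\ff$. This proves the last assertion.
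\end{proof}

We call $r$ the \emph{$\Delta$-degree} of $V$. By 1), it agrees with the $\Delta$-degree of \cite{Li} whenever that is defined.

\begin{example}
Let $m=2$ and $V=\V(\delta_1y,\delta_2y)\subset\A^1$, which has no $\Delta$-Chow form \cite[Example 4.2]{Li}. Here $\omega_Z(t)=\beta(t)+1$ and $s=1$. The cone $B$ consists of the $3\times2$ matrices of rank at most $1$, so $c=2$, $\deg B=3$ and $r=6$. Let $w_k$ be the matrix with rows $\bu^{(k)},\delta_1\bu^{(k)},\delta_2\bu^{(k)}$. The maximal minors of $t_1w_1+t_2w_2$ are three binary quadratic forms, and $F_V$ is the determinant of their coefficients.
\end{example}

\begin{remark}
Auxiliary variables cannot be avoided if all varieties are to be represented by irreducible $\Delta$-homogeneous polynomials, compatibly with the $\Delta$-Chow form. Indeed, let $n=1$ and $d=0$, and let $F(u_{00},u_{01})$ be irreducible, $\Delta$-homogeneous of degree $r$ and not a multiple of $u_{01}$. Then $F=u_{01}^rA(-u_{00}/u_{01})$ with $A(y)=F(-y,1)$ irreducible. So $F$ is already the $\Delta$-Chow form of the general component of $A$.
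\end{remark}

\section{Partial differential Chow varieties of every type exist}

In this section we prove that the extended Chow forms with fixed invariants form a $\Delta$-constructible set.

Let $V\subseteq\A^n$ have $\Delta$-dimension $d$ and $\Delta$-degree $r$. By Theorem \ref{th-extended}, $F_V$ has total degree $(d+1)r$ and involves at most $(d+1)r$ copies of $\bu$. Once its order is bounded, its coefficient vector is therefore a point of a fixed projective space. We call this point the \emph{$\Delta$-Chow coordinate} of $V$.

For a $\Delta$-field $\ff$, let $\mathbf G_{(n,\omega,r)}(\ff)$ be the set of irreducible $\Delta$-varieties in $\A^n$ defined over $\ff$ with Kolchin polynomial $\omega$ and $\Delta$-degree $r$. As in \cite{FLS, Li}, we say that the \emph{$\Delta$-Chow variety} of this index \emph{exists} if the functor $\mathbf G_{(n,\omega,r)}$ is isomorphic to the functor of points of a $\Delta$-constructible set over $\Q$.

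\subsection{Definable families of irreducible varieties}
\emph{Definable} will mean definable in the $\Delta$-field $\ee$ without parameters. A family $(S_a)$ is definable if the set of indices $a$ and the relation $x\in S_a$ are definable.

\begin{fact}\label{fact-def}\leavevmode
\begin{enumerate}
\item[1)] Every definable set is $\Delta$-constructible over $\Q$ \cite[Theorem 3.1.7]{mcgrail}.
\item[2)] The irreducible algebraic subvarieties of an affine space with given dimension and bounded degree form a definable family. Zariski closure, dimension and degree are definable in algebraically constructible families \cite[Lemma 3.5 and Theorem A.7]{FLS}.
\item[3)] Consider a definable family of $\Delta$-varieties given by equations of bounded order and degree. Their Zariski closures have bounded degree and form a definable family \cite[Corollary 4.5]{FS}, \cite[Section 3]{FLL}.
\end{enumerate}
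\end{fact}

By 1), the members of any definable family are, uniformly, finite unions of projections of $\Delta$-varieties. So for every definable family $(S_a)$ and every $t$, the varieties $B_t(S_a)$ form a definable family of bounded degree, in which dimension and degree are definable.

Call a definable family \emph{irreducible} if each member is nonempty and has irreducible Kolchin closure. We shall work with such dense subsets throughout, and so we never need Kolchin closure to be definable in families. The next lemma is a variant of the main result of \cite{FLL}, with the same proof.

\begin{lemma}\label{lem-defpoly}
In an irreducible definable family $(S_a)$, the Kolchin polynomial of the closure of $S_a$ takes finitely many values, each on a definable set of indices.
\end{lemma}
\begin{proof}
By Fact \ref{fact-def}, $S_a$ is a finite union of Kolchin open subsets of $\Delta$-varieties given by equations of uniformly bounded order. Its closure, being irreducible, is a component of one of these varieties. By Fact \ref{fact-order}, finitely many sets of leaders occur. Choose $t$ so large that the corresponding dimension functions equal their Kolchin polynomials at $t$, and that distinct polynomials take distinct values there. Then $\dim B_t(S_a)$ determines the Kolchin polynomial.
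\end{proof}

\begin{lemma}\label{lem-family}
Given $\ell,s,g$, there is an irreducible definable family of subsets of $\A^\ell$ with the following property. Every irreducible $Z\subseteq\A^\ell$ whose leaders have order at most $s$, and for which $\deg B_s(Z)\leq g$, is the closure of a member.
\end{lemma}
\begin{proof}
There are finitely many possibilities for $\Lambda=\ld(Z)$, so we may fix one. Call a derivative \emph{free} if it is not in $\Theta\Lambda$. Let $T\geq s$ be given by Fact \ref{fact-order} for $\ell$ unknowns. An index $a$ consists of the following data:
\begin{itemize}
\item an irreducible algebraic variety $W$ in the space of $s$-jets, of degree at most $g$, whose dimension is the number of free derivatives of order at most $s$;
\item for each $v\in\Lambda$, a polynomial $P_v$ of degree at most $g$ that vanishes on $W$ and involves only $v$ and free derivatives lower than $v$.
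\end{itemize}
Put $H=\prod_{v\in\Lambda}\partial P_v/\partial v$ and
$$S_a=\{x\in\A^\ell:x^{[s]}\in W,\ H(x)\neq0\}.$$
Retain only those $a$ for which the free derivatives of order at most $T$ map $S_a$ onto a nonempty Zariski dense subset of the corresponding affine space. By Fact \ref{fact-def}, this gives a definable family.

Let $a$ be retained. Then $\{x:x^{[s]}\in W\}$ has a component $Z\not\subseteq\V(H)$ on which the free derivatives of order at most $T$ are algebraically independent. The equations $\theta P_v=0$ show that no element of $\Theta\Lambda$ is parametric for $Z$. Counting transcendence degrees, we see that the parametric and the free derivatives coincide up to order $T$. By the choice of $T$, $\ld(Z)=\Lambda$. Comparing dimensions gives $B_s(Z)=W$.

We claim that any irreducible $Z\not\subseteq\V(H)$ with $\ld(Z)=\Lambda$ and $B_s(Z)=W$ satisfies
\begin{equation}\label{eq-open}
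S_a=Z\setminus\V(H).
\end{equation}
One inclusion is clear. For the other, let $f\in\I(Z)$. Partial reduction gives $H^kf\equiv f_1$ modulo $[P_v:v\in\Lambda]$, where $f_1\in\I(Z)$ involves only $\Lambda$ and free derivatives. On $Z$, the free derivatives of order greater than $s$ are algebraically independent over the function field of $W$. So, as a polynomial in these derivatives, $f_1$ has coefficients vanishing on $W$. Hence $f_1$, and with it $f$, vanishes on $S_a$. This proves \eqref{eq-open}, and the family is irreducible.

Finally, let $Z$ be as in the statement, with $\ld(Z)=\Lambda$. Take $W=B_s(Z)$. Project $W$ to the coordinates consisting of $v$ and the free derivatives below $v$. The closure of the image is a hypersurface of degree at most $g$ \cite[Lemma 2]{heintz}; let $P_v$ be its irreducible equation. It involves $v$, so $H\notin\I(Z)$. By \eqref{eq-open}, $S_a$ is dense in $Z$, and this index is retained.
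\end{proof}

\subsection{Proof of the main theorem}
The order of $F_V$ was defined through the Kolchin polynomial of $Z(V)$. By Corollary \ref{cor-polynomials} and Fact \ref{fact-kolchin}, this polynomial is not determined by that of $V$ when $m\geq2$. We first show that it has only finitely many possible values.

\begin{lemma}\label{lem-bound}
Given $n$ and $\omega$, there is $s_0$ such that $\ord F_V\leq s_0$ for every irreducible $V\subseteq\A^n$ with $\omega_V=\omega$.
\end{lemma}
\begin{proof}
Use the notation of Section 4, over a field of definition of $V$. By Lemma \ref{lem-finite}, finitely many functions $t\mapsto\dim M_t$ occur. So there is $h$, depending only on $n$ and $\omega$, with $\dim M_h<(d+1)\beta(h)$. Then $\rr_{\leq h}\neq0$, and Lemma \ref{lem-variation} gives $e_j=\sum_kA_{jk}z_k$ with $\ord A_{jk}\leq h$.

Let $A=(A_{jk})$ and $U=(u_{ij})_{j\geq1}$, and regard $e=(e_j)$ and $z=(z_i)$ as columns. Then $e=Az$ and $z=Ue$. For $P\in\rr$ we have
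$$P=P(I-UA)+(PU)A,$$
and $PU$ is a relation among the $e_j$. So $\rr$ is generated by the rows of $I-UA$ and the rows $QA$, where $Q$ runs over generators of the relations among the $e_j$. By \eqref{eq-gen}, $\rr$ is generated in order at most $\rho_n(\omega)+h$.

The linear $\Delta$-polynomials $\sum P_i(x_i)$, for $P\in\rr$, generate a prime $\Delta$-ideal of $L\{x_0,\dots,x_d\}$. The quotient is the symmetric algebra of $D_L^{d+1}/\rr$ over $L$, so its Kolchin polynomial equals $(d+1)\beta(t)-\dim\rr_{\leq t}$ for large $t$. By Fact \ref{fact-order}, this polynomial belongs to a finite set depending only on $n$ and $\omega$. By \eqref{eq-omegaZ}, so does $\omega_{Z(V)}$, and hence so does $\ord F_V$.
\end{proof}

\begin{theorem}\label{th-main}
For every $n$, every polynomial $\omega$ and every $r$, the $\Delta$-Chow coordinates of the irreducible $\Delta$-varieties in $\A^n$ with Kolchin polynomial $\omega$ and $\Delta$-degree $r$ form a $\Delta$-constructible subset $\mathcal C$ of a projective space, defined over $\Q$. The map $V\mapsto F_V$ identifies $\mathbf G_{(n,\omega,r)}$ with the functor of points of $\mathcal C$. In particular, the $\Delta$-Chow variety exists for every Kolchin polynomial and every $\Delta$-degree.

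The same holds if, in place of $\omega$, one fixes the $\Delta$-dimension $d$ and the order $s$ of $F_V$.
\end{theorem}
\begin{proof}
Fix $n,d,s,r$, and put $g=(d+1)r$ and $\ell=(n+1)(d+1)$. Let $\mathcal V$ be the set of irreducible $V\subseteq\A^n$ of $\Delta$-dimension $d$ and $\Delta$-degree $r$ with $\ord F_V=s$.

We first place $\mathcal V$ in one family. For $V\in\mathcal V$, the leaders of $Z(V)$ have order at most $s$, and $\deg B_s(Z(V))\leq g$ by Theorem \ref{th-extended}. So $Z(V)$ is the closure of a member of the family $(S_a)$ of Lemma \ref{lem-family}. Let $b$ range over the tuples $(a,G_0,\dots,G_n)$ in which the $G_j$ are $\Delta$-polynomials of order at most $s$ and degree at most $g$, and $S_a\not\subseteq\V(G_0)$. Let $Y_b$ be the image of $S_a\setminus\V(G_0)$ under $(G_1/G_0,\dots,G_n/G_0)$. This map is Kolchin continuous, so $(Y_b)$ is an irreducible definable family. Let $V_b$ be the closure of $Y_b$. By Lemma \ref{lem-recover}, every member of $\mathcal V$ is some $V_b$.

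Next we cut out the indices with $V_b\in\mathcal V$. By Lemma \ref{lem-defpoly}, we may restrict to those for which $V_b$ has $\Delta$-dimension $d$. Let $Z_b$ be the set of values of $\bu$ whose $d+1$ linear equations have a solution in $Y_b$. It is the image of $Y_b\times\A^{n(d+1)}$, and so it is dense in $Z(V_b)$. Thus $(Z_b)$ is an irreducible definable family. By Lemma \ref{lem-defpoly} again, the condition $\rho_\ell(\omega_{Z(V_b)})=s$ is definable. The cones $B_s(Z(V_b))=B_s(Z_b)$ form a definable family, in which the codimension $c$ and the degree are definable. So the condition $c\deg B_s(Z_b)=g$ is definable too. By Theorem \ref{th-extended}, these two conditions say that $V_b\in\mathcal V$.

For such $b$, the hypersurface \eqref{eq-hyper} of the cone $B_s(Z_b)$ is uniformly definable. Up to a factor, $F_{V_b}$ is the only nonzero polynomial of degree $g$ vanishing on it. So the $\Delta$-Chow coordinate of $V_b$ is a definable function of $b$. Its image is definable, hence $\Delta$-constructible over $\Q$. This proves constructibility for fixed $(d,s,r)$.

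By Lemma \ref{lem-defpoly}, the image of the set of indices with $\omega_{V_b}=\omega$ is also definable. The polynomial $\omega$ determines $d$, and by Lemma \ref{lem-bound} only the orders $s\leq s_0$ occur. So $\mathcal C$ is a finite union of $\Delta$-constructible sets over $\Q$.

The formulas used do not depend on the choice of $\ee$, which may be taken to contain any given $\Delta$-field $\ff$ and to have larger cardinality. By item 3) of Theorem \ref{th-extended}, $V\mapsto F_V$ is a bijection from $\mathbf G_{(n,\omega,r)}(\ff)$ to $\mathcal C(\ff)$. It commutes with embeddings of $\Delta$-fields, since each step in the construction of $F_V$ does. The same argument applies for fixed $(d,s,r)$.
\end{proof}

When $\omega$ has the form \eqref{eq-li}, the forms $F_V$ are the $\Delta$-Chow forms, and we recover \cite[Theorem 6.12]{Li}.

A \emph{$\Delta$-cycle} with Kolchin polynomial $\omega$ is a finite formal sum $\sum k_iV_i$, where the $k_i$ are positive integers and the $V_i\subseteq\A^n$ are distinct irreducible varieties with $\omega_{V_i}=\omega$. Its extended $\Delta$-Chow form is $\prod F_{V_i}^{k_i}$. Its $\Delta$-degree is $\sum k_ir_i$, where $r_i$ is the $\Delta$-degree of $V_i$.

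\begin{cor}\label{cor-cycles}\leavevmode
\begin{enumerate}
\item[1)] The coordinates of the $\Delta$-cycles in $\A^n$ with given Kolchin polynomial and $\Delta$-degree form a $\Delta$-constructible set over $\Q$. Its $\ff$-points correspond bijectively to the cycles fixed by all $\Delta$-automorphisms of $\ee$ over $\ff$.
\item[2)] The $\Delta$-Chow forms, in the sense of Section 4, of order $s$ and $\Delta$-degree $r$ of the irreducible varieties of $\Delta$-dimension $d$ in $\A^n$ form a $\Delta$-constructible set over $\Q$.
\end{enumerate}
\end{cor}
\begin{proof}
1) There are finitely many ways to write $r=\sum k_ir_i$ with positive integers. For each, take the image of a product of $\Delta$-Chow varieties under multiplication of forms. The union of these images is definable. By unique factorization and Theorem \ref{th-extended}, the form determines the cycle, and this correspondence commutes with $\Delta$-automorphisms.

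2) By Theorem \ref{th-extended}, this is the intersection of the set for $(d,s,r)$ in Theorem \ref{th-main} with the linear space of forms that involve only $\bu^{(1)}$.
\end{proof}

\section{Conclusion}

We have shown that an irreducible partial differential variety has a Chow form exactly when its Kolchin polynomial is one of those considered in \cite{Li} or the variety is essentially ordinary. This disproves the conjecture of \cite{Li} and replaces it by a complete criterion. The polynomials \eqref{eq-li} keep a special role: they are precisely the Kolchin polynomials that guarantee a Chow form. We have also extended the Chow form to all irreducible varieties and cycles, and proved that the resulting Chow coordinates form a differentially constructible set for every Kolchin polynomial and differential degree.

The proof of constructibility rests on quantifier elimination and on the bound of Fact \ref{fact-order}. It gives neither explicit equations for these Chow varieties nor a sharp bound for the order of the extended Chow form, and it would be useful to have both.

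\begin{thebibliography}{99}

\bibitem{chow}
Chow, W.-L. and van der Waerden, B.~L. (1937). Zur algebraischen Geometrie. IX. \emph{Math. Ann.} 113:692--704.

\bibitem{FS}
Freitag, J. and Le\'on S\'anchez, O. (2016). Effective uniform bounding in partial differential fields. \emph{Adv. Math.} 288:308--336.

\bibitem{FLL}
Freitag, J., Le\'on S\'anchez, O., and Li, W. (2020). Effective definability of Kolchin polynomials. \emph{Proc. Amer. Math. Soc.} 148:1455--1466. arXiv:1806.02060.

\bibitem{FLS}
Freitag, J., Li, W., and Scanlon, T. (2017). Differential Chow varieties exist. With an appendix by W.~Johnson. \emph{J. Lond. Math. Soc. (2)} 95:128--156.

\bibitem{GLY}
Gao, X.-S., Li, W., and Yuan, C.-M. (2013). Intersection theory in differential algebraic geometry: generic intersections and the differential Chow form. \emph{Trans. Amer. Math. Soc.} 365:4575--4632.

\bibitem{GKZ}
Gelfand, I.~M., Kapranov, M.~M., and Zelevinsky, A.~V. (1994). \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, Boston.

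\bibitem{GL}
Gustavson, R. and Le\'on S\'anchez, O. (2018). Effective bounds for the consistency of differential equations. \emph{J. Symbolic Comput.} 89:41--72. arXiv:1601.02995.

\bibitem{heintz}
Heintz, J. (1983). Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24:239--277.

\bibitem{janet}
Janet, M. (1938). Sur le degr\'e de g\'en\'eralit\'e de la solution de certains syst\`emes d'\'equations aux d\'eriv\'ees partielles. \emph{J. Math. Pures Appl. (9)} 17:187--195.

\bibitem{johnson}
Johnson, J. (1969). K\"ahler differentials and differential algebra. \emph{Ann. of Math. (2)} 89:92--98.

\bibitem{kolchin}
Kolchin, E.~R. (1973). \emph{Differential Algebra and Algebraic Groups}. Academic Press, New York.

\bibitem{Li}
Li, W. (2020). Partial differential Chow forms and a type of partial differential Chow varieties. \emph{Comm. Algebra} 48:3342--3371. arXiv:1709.02358.

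\bibitem{maclagan}
Maclagan, D. (2001). Antichains of monomial ideals are finite. \emph{Proc. Amer. Math. Soc.} 129:1609--1615. arXiv:math/9909168.

\bibitem{mcgrail}
McGrail, T. (2000). The model theory of differential fields with finitely many commuting derivations. \emph{J. Symbolic Logic} 65:885--913.

\end{thebibliography}
\end{document}
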